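\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{deff*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity of electron densities]
{On convexity of electron densities:\\ helium and the two-electron ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ground state density of the helium atom is a strictly
log-convex function of the distance to the nucleus. The same holds for
every two-electron ion of nuclear charge $Z\ge 2$. We also show that the
density is strictly convex for all $Z\ge1$, which includes the negative
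hydrogen ion. These properties had been observed in approximate
densities, but convexity was known only near the nucleus and far
from it.
\end{abstract}

\maketitle

\section{\bf Introduction}

The electron density of an atom is measured in scattering experiments,
and it is the basic variable of density functional theory. Its behavior
at the nucleus and at infinity has been analyzed in detail. Far less has
been proved at intermediate distances, where most of the charge is
found. In this paper we determine the shape of the density for atoms
with two electrons.

The model case is a single electron bound to a nucleus of charge $Z$.
Its density is $\pi^{-1}Z^3e^{-2Zr}$, whose logarithm is affine in $r$.
For two electrons, the Hamiltonian in atomic units is
\[
H=-\tfrac12\Delta_x-\tfrac12\Delta_y-\frac Z{|x|}-\frac Z{|y|}
+\frac1{|x-y|}\,,
\]
with domain $H^2(\RR^6)$. We assume throughout that $Z\ge1$. The bottom
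$E$ of the spectrum is then a simple isolated eigenvalue, and the
ionization energy $I=-\frac12Z^2-E$ is positive~\cite{RS,Ch}. The
normalized eigenfunction $\psi$ is continuous and strictly positive. It
is symmetric in $x$ and $y$, and so it is the spatial part of the
physical singlet ground state. It is also {\em invariant}, in the sense
that $\psi(Rx,Ry)=\psi(x,y)$ for all $R\in O(3)$. Hence the density
\[
\rho(r)=2\int_{\RR^3}\psi(x,y)^2\,dy\,,\qquad r=|x|\,,
\]
is radial. No formula for $\rho$ is available, but both ends of its
graph are understood.

\begin{theorem}[The density at zero and at
infinity~\cite{K,HH,AHHM,HHS}]
\label{thm-known}
The density belongs to $C^2([0,\infty))$, with $\rho'(0)=-2Z\rho(0)$
and $\rho''(0)>0$. It is decreasing and convex for $r>Z/I$, and
\[
\lim_{r\to\infty} r^{-1}\log\rho(r)=-2\sqrt{2I}\,.
\]
\end{theorem}

We refer to \cite{FHS} for finer results at the nucleus, and to
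\cite{G1,G2} for recent work at infinity.

For intermediate distances the evidence has been numerical. Computed
atomic densities are decreasing~\cite{WPS}. M.~and T.~Hoffmann-Ostenhof
and \O stergaard S\o rensen~\cite{HHS} list this as an open question,
even for helium; a sufficient condition is given in~\cite{AP}. Angulo,
Dehesa, and G\'alvez \cite{ADG,AD1,AD2} studied stronger properties.
Approximate helium densities turn out to be convex, and even
log-convex, and such properties have served as hypotheses in
inequalities for $\rho(0)$ and for the radial moments. This raises the
question {\em whether the exact ground state density of helium is
convex, or log-convex, on the whole half-line.}

We answer both parts affirmatively. Log-convexity means that the local
decay rate of the density never increases as one moves away from the
nucleus. For one particle in a radial potential $V$, Baumgartner,
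Grosse, and Martin~\cite{BGM} derived this from the concavity of
$rV(r)$. That concavity holds for the spherical average of the repulsion
$|x-y|^{-1}$, but it fails along rays that pass near the other electron.
One has to know that the wave function gives little weight to these
rays.

Here we use an idea of Burchard and Mart\'inez~\cite{BM}, who proved
that the heat kernel of the hexagonal torus decreases along minimal
geodesics. They work in a region bounded by mirrors of the problem,
where symmetry supplies boundary conditions, and obtain the signs of two
directional derivatives from the maximum principle. No formula for the
solution is needed. We apply this to the angular and radial derivatives
of $\psi$. The angular sign shows that $\psi^2$ is a superposition of
spherical caps centered opposite the other electron, and averaging over
such caps restores the missing concavity. The radial sign bounds the
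decay rate from above. We then compare $\psi$ with trial functions
inside and outside a sphere.

Reflection arguments for Coulomb ground states go back at least to Lieb
and Simon~\cite{LS}, and the angular monotonicity by itself may well be
known. Our use of integrals over caps is in the spirit of Baernstein's
star function~\cite{B}. We do not settle log-convexity for $Z=1$, and we
make no claim about three or more electrons.

\section{\bf Main results}

It is convenient to state the results in terms of the logarithmic
derivative.

\begin{deff*}[Local decay rate]
The {\em local decay rate} of the ground state is
$\beta(r)=-\rho'(r)/(2\rho(r))$. The density is {\em strictly
log-convex} if $\beta$ is strictly decreasing on $(0,\infty)$.
\end{deff*}

\begin{theorem}\label{thm-log}
For every $Z\ge2$, the density is strictly log-convex. Its local decay
rate decreases from $\beta(0)=Z$ to $\beta(\infty)=\sqrt{2I}$.
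\end{theorem}

This covers helium and all positive two-electron ions. In particular
their densities are convex and decreasing. The next two results also
apply to the negative hydrogen ion.

\begin{theorem}\label{thm-convex}
For every $Z\ge1$ and $r>0$,
\[
\rho''(r)\ \ge\ -\sqrt{8I/3}\;\rho'(r)\ \ge\ \tfrac83 I\,\rho(r)\ >\ 0\,.
\]
\end{theorem}

\begin{theorem}\label{thm-cusp}
For every $Z\ge1$ and $r>0$, we have $\rho'(r)+2Z\rho(r)\ge0$.
\end{theorem}

By the cusp condition, the constant in Theorem~\ref{thm-cusp} cannot be
improved.

We now set up the tools common to the proofs, and use them to prove
Theorem~\ref{thm-convex}. Invariant functions depend only on $r=|x|$,
$t=|y|$, and the cosine $\xi$ of the angle between $x$ and $y$. We write
\[
s=s(r,t,\xi)=(r^2+t^2-2rt\xi)^{1/2}\,,\qquad U=1/s\,,
\]
and denote by a bar the average $\frac12\int_{-1}^1 d\xi$. Thus
$\overline U=1/\max(r,t)$. We will prove in
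Proposition~\ref{prop-angle} that $\psi$ is strictly decreasing in
$\xi$.

Consider the slice $f=f(r)$, given by
$f(r)(\omega,y)=\psi(r\omega,y)$, as an element of
$L^2(\SS^2\times\RR^3)$, with normalized measure on the sphere. Inner
products and norms always refer to this space. Set
$n(r)=\|f(r)\|^2=\rho(r)/2$. Let $L^2=-\Delta_{\SS^2}$, let
$h=-\frac12\Delta_y-Z/t$, and let $U_r$ be the slice of $U$ at
radius~$r$. Since $\psi\in H^2$, the Schr\"odinger equation
\[
\tfrac12f''+\frac1r f'=B(r)f\,,\qquad
B(r)=\frac{L^2}{2r^2}+h-E-\frac Zr+U_r\,,
\]
holds for almost every $r$. For these radii,
\begin{equation}\label{eq:second}
\tfrac14 n''=\tfrac12\|f'\|^2-\frac1r\langle f,f'\rangle
+\langle f,B(r)f\rangle\,.
\end{equation}

Expand $f=\sum_{l\ge0}f_l$ in Legendre polynomials of $\xi$, so that
$f_0$ is the slice of $\overline\psi$. The term $f_l$ has angular
momentum $l$ both in $\omega$ and in $y$. The spectrum of hydrogen
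therefore gives
\begin{equation}\label{eq:gap}
\begin{aligned}
\langle f_0,(h-E)f_0\rangle&\ge I\,\|f_0\|^2\,,\\
\langle f_l,(h-E)f_l\rangle&\ge \bigl(I+\tfrac38Z^2\bigr)\|f_l\|^2
\qquad(l\ge1)\,.
\end{aligned}
\end{equation}
We need two lower bounds for the ionization energy,
\begin{equation}\label{eq:I}
I\ge 0.21\,Z^2\quad(Z\ge2)\,,\qquad\qquad I\ge Z^2/40\quad(Z\ge1)\,.
\end{equation}
The first follows from the classical bound $E\le-(Z-\frac5{16})^2$,
obtained with the trial function $e^{-(Z-5/16)(r+t)}$. For the second,
$E/Z^2$ is non-increasing in $Z$ by scaling, and Chandrasekhar's trial
function~\cite{Ch} gives $E\le-0.525$ at $Z=1$.

The other tool is Dirichlet's principle. Let $\Omega$ be one of the sets
$\{|x|<r\}$ and $\{|x|>r\}$ in $\RR^6$, and put
\[
Q_\Omega[G]=\frac1{4\pi}\int_\Omega\tfrac12|\nabla G|^2
+\Bigl(U-\frac Z{|x|}-\frac Z{|y|}-E\Bigr)G^2\,.
\]
If $G\in H^1(\Omega)$ agrees with $\psi$ on $\{|x|=r\}$, then
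\begin{equation}\label{eq:Dirichlet}
Q_\Omega[G]\ \ge\ Q_\Omega[\psi]\ =\ \pm\tfrac12r^2\langle f,f'\rangle\,,
\end{equation}
with the upper sign for the interior region. Indeed, the equation for
$\psi$ gives $Q_\Omega[G]=Q_\Omega[\psi]+Q_\Omega[G-\psi]$. The last
term is nonnegative, because $G-\psi$ extends by zero to a function in
$H^1(\RR^6)$ and $H\ge E$.

\begin{proof}[Proof of Theorem~\ref{thm-convex}]
The average $\overline\psi\in H^2(\RR^6)$ solves the Schr\"odinger
equation with $U$ replaced by $W=\overline{U\psi}/\overline\psi$. Since
$U$ increases and $\psi$ decreases in $\xi$, Chebyshev's inequality
gives $0\le W\le 1/\max(r,t)$. A positive eigenfunction is a ground
state, so \eqref{eq:Dirichlet} also holds with $\overline\psi$ and $W$
in place of $\psi$ and $U$. We apply it in the interior region, to the
function that equals $f_0(r)$ on every smaller sphere. This yields
\begin{equation}\label{eq:interior}
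\frac1r\langle f_0,f_0'\rangle\ \le\ \tfrac23\langle f_0,(h-E)f_0\rangle
-\frac Zr\|f_0\|^2+\langle f_0,Nf_0\rangle\,,
\end{equation}
where
\[
N=\frac2{r^3}\int_0^r\frac{z^2\,dz}{\max(z,t)}=
\begin{cases} r^{-1}\bigl(1-t^2/(3r^2)\bigr)\,,& t\le r\,,\\
2/(3t)\,,& t\ge r\,.\end{cases}
\]
We have $\overline s=\max(r,t)+\min(r,t)^2/(3\max(r,t))$, and hence
$N\overline s\le1$ in both cases. By Schwarz's inequality,
$\overline\psi^{\,2}\le\overline s\cdot\overline{U\psi^2}$. It follows
that $\langle f_0,Nf_0\rangle\le\langle f,U_rf\rangle$.

Write $f_\perp=f-f_0$ and $\mu=\sqrt{2I/3}$. Inserting
\eqref{eq:interior} and \eqref{eq:gap} into \eqref{eq:second}, we obtain
\begin{align*}
\tfrac14(n''+2\mu n')\ \ge\ &\tfrac12\|f_0'\|^2+\mu\langle f_0,f_0'\rangle
+\tfrac13I\|f_0\|^2\\
&+\tfrac12\|f_\perp'\|^2+\Bigl(\mu-\frac1r\Bigr)\langle f_\perp,f_\perp'\rangle\\
&+\Bigl(\frac1{r^2}-\frac Zr+\tfrac38Z^2+I\Bigr)\|f_\perp\|^2\,.
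\end{align*}
The first line equals $\frac12\|f_0'+\mu f_0\|^2$. In the remaining
terms we complete the square, first in $f_\perp'$ and then in $1/r$.
They are bounded below by
\[
\bigl(\tfrac12\mu^2+Z(\mu-\tfrac18Z)\bigr)\|f_\perp\|^2\,,
\]
which is nonnegative because $\mu^2\ge Z^2/60$ by \eqref{eq:I}.

Thus $\rho''+2\mu\rho'\ge0$ almost everywhere, and by continuity
everywhere. The function $\rho'+2\mu\rho$ is then nondecreasing. It is
integrable at infinity, since $\psi\in H^1$, and so it is nonpositive.
These two inequalities are the claim.
\end{proof}

The rest of the paper is arranged as follows. In
Section~\ref{sec-signs} we apply the maximum principle to the angular
and radial derivatives, and prove Theorem~\ref{thm-cusp}.
Section~\ref{sec-repulsion} converts the angular monotonicity into an
estimate for the repulsion. The proof of Theorem~\ref{thm-log} is
completed in Section~\ref{sec-log}.

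\section{\bf Two directional derivatives}\label{sec-signs}

Let $\PP$ be the cone of invariant functions that are nonnegative and
non-increasing in $\xi$. For fixed $r$ and $t$, such a function is a
superposition, with positive weights, of the indicator functions of the
caps $\{-1\le\xi\le\zeta\}$. Consequently, for $F$ integrable in $\xi$,
\begin{equation}\label{eq:caps}
\int_{-1}^\zeta F\,d\xi\ge0\ \text{ for all }\zeta
\quad\Longrightarrow\quad \overline{Fv}\ge0\ \text{ for bounded }v\in\PP\,.
\end{equation}

Because the potential is singular, we replace the angular derivative by
a difference across a mirror.

\begin{lemma}\label{lem-mirror}
Let $V=0$ or $V=r^{-2}$, and let $v\in H^1(\RR^6)$ be invariant and
nonnegative. If $(H-E+V)v=\phi$ with $\phi\in\PP\cap L^2$, then
$v\in\PP$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the reflection of $\RR^3$ in the third coordinate, and
write $v^\sigma(x,y)=v(\sigma x,y)$. By invariance, this also equals
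$v(x,\sigma y)$. The difference $w=v^\sigma-v$ is therefore odd in $x_3$
and in $y_3$, and it vanishes on both walls of the region
\[
D=\{x_3>0,\ y_3>0\}\,.
\]
On $D$, reflecting $x$ decreases $\xi$. Hence
\begin{equation}\label{eq:mirror}
(H-E+V)w=\phi^\sigma-\phi+(U-U^\sigma)v^\sigma\ \ge\ 0\quad\text{on }D\,.
\end{equation}
We test this with $u=\max(-w,0)\,1_D\in H^1(\RR^6)$, and find that the
quadratic form of $H-E$ is nonpositive at $u$. So $u$ is a multiple of
$\psi$. Since $u$ vanishes outside $D$, it is zero.

Thus $v^\sigma\ge v$ on $D$. For given $r$ and $t$, every pair
$-1<\xi'<\xi<1$ arises from a point of $D$ and its mirror image. This
proves the lemma.
\end{proof}

\begin{prop}\label{prop-angle}
For $r,t>0$, the ground state is strictly decreasing in $\xi$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-mirror} with $V=0$ and $\phi=0$, we have $\psi\in\PP$.
The right hand side of \eqref{eq:mirror} is now strictly positive. The
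function $w\ge0$ is smooth in $D\setminus\{x=y\}$, and at a zero of $w$
in this set the left hand side would be nonpositive. Hence $w>0$ there.
\end{proof}

The sign of the angular derivative enters as a source term in the
equation for the radial derivative. To evaluate the other source term we
use
\begin{equation}\label{eq:cap-U}
\int_{-1}^\zeta U\,d\xi=\frac{r+t-s(r,t,\zeta)}{rt}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-cusp}]
The function $w=\partial_r\psi+Z\psi$ lies in $H^1(\RR^6)$, by Hardy's
inequality. Differentiating the Schr\"odinger equation in $r$, we obtain
\begin{equation}\label{eq:radial}
(H-E+r^{-2})\,w=r^{-3}L^2\psi-(\partial_rU)\,\psi\,.
\end{equation}
By Hardy's inequality again, each term on the right is absolutely
integrable against any function in $H^1$, and the equation holds in the
weak sense. For $r\ne t$, Proposition~\ref{prop-angle} and
\eqref{eq:cap-U} give
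\begin{align*}
\int_{-1}^\zeta L^2\psi\,d\xi
&=-(1-\zeta^2)\,\partial_\xi\psi\big|_{\xi=\zeta}\ \ge\ 0\,,\\
-\int_{-1}^\zeta\partial_rU\,d\xi
&=\frac1{r^2}\Bigl(1-\frac{t-r\zeta}{s(r,t,\zeta)}\Bigr)\ \ge\ 0\,.
\end{align*}
The cone $\PP$ is closed under products. By \eqref{eq:caps} and
truncation, the right hand side of \eqref{eq:radial} has nonnegative
integral against every $v\in\PP\cap H^1$.

Since $E$ is simple and isolated, the form of $H-E+r^{-2}$ is coercive
on $H^1$. Given $\phi\in\PP\cap L^2$, let $v\in H^1$ solve
$(H-E+r^{-2})v=\phi$. This solution is invariant by uniqueness, and
testing with its negative part shows that $v\ge0$. By
Lemma~\ref{lem-mirror}, $v\in\PP$. We test \eqref{eq:radial} with $v$
and conclude that $\int w\phi\ge0$. The theorem follows by taking
$\phi=g(r)\psi$, with $g$ an arbitrary bounded nonnegative function.
\end{proof}

\section{\bf The repulsion inside and outside a sphere}
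\label{sec-repulsion}

Fix $r>0$ and the slice $f=f(r)$. Moving this slice to radius $ra$
produces the repulsion
\[
C(a)=ra\,\langle f,U_{ra}f\rangle\,,\qquad a>0\,,
\]
which we have weighted by the radius. By \eqref{eq:cap-U}, each cap
contributes a concave function of $a$, so $C$ is concave. This is not
quite enough for our purpose. A trial function that keeps its angular
dependence all the way to the nucleus has too much kinetic energy, and
we have to smooth the slice as it moves inward.

For $0<\chi\le1$, let
\[
T_\chi f=\sum_{l\ge0}\chi^lf_l
\]
be the Poisson integral of $f$ in the variable $\omega$. The next result
says how much smoothing is allowed.

\begin{prop}\label{prop-repulsion}
Let $\nu$ be a probability measure on $(1,\infty)$, and set
\[
\eta=\int\frac{d\nu(c)}c\,,\qquad
S=\int\frac{C(c)-C(1)}{c-1}\,d\nu(c)\,.
\]
If $0<a<1$ and
$\dfrac{(1+\eta)a}{1+\eta a^2}\le\chi\le1$, then
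\[
ra\,\langle T_\chi f,U_{ra}T_\chi f\rangle\ \le\ C(1)-(1-a)S\,.
\]
\end{prop}

\begin{proof}
We prove the inequality for each fixed $y$. Since $raU_{ra}$ is
homogeneous of degree zero in $(r,t)$, we may take $r=1$. The operator
$T_\chi$ is symmetric and Markovian. Hence $(T_\chi f)^2\le T_\chi(f^2)$,
and
\[
\overline{aU_a\,(T_\chi f)^2}\ \le\ \overline{f^2\;T_\chi(aU_a)}\,.
\]
The Legendre expansion of the Coulomb kernel shows that
\[
T_\chi(aU_a)=\begin{cases}(a/\chi)\,U_{a/\chi}\,,&t\le a\,,\\
a\,U_{a\chi}\,,&t\ge a\,,\end{cases}
\]
and the two expressions agree at $t=a$. By
Proposition~\ref{prop-angle}, $f^2$ is a superposition of caps. For the
cap $\{\xi\le\zeta\}$, put
\[
K(c)=\int_{-1}^\zeta cU_c\,d\xi=\frac{c+t-s(c,t,\zeta)}t\,,\qquad
\Sigma=\int\frac{K(c)-K(1)}{c-1}\,d\nu(c)\,.
\]
Note that $0\le K'\le2/t$, so $\Sigma$ and $S$ are finite. It suffices
to prove that
\begin{equation}\label{eq:cap-claim}
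K(1)-(1-a)\Sigma\ \ge\
\begin{cases}K(a/\chi)\,,&t\le a\,,\\
K(a\chi)/\chi\,,&t\ge a\,.\end{cases}
\end{equation}

\smallskip
{\em The case $t\le a$.} For $c>t$ we have
\[
K'(c)=\frac{t(1-\zeta^2)}{s\,(s+c-t\zeta)}\,,\qquad s=s(c,t,\zeta)\,.
\]
On this range, both of the quotients
\[
\frac{s^2}{(c+t)^2}=1-\frac{2ct(1+\zeta)}{(c+t)^2}\,,\qquad
\frac{c-t\zeta}{c+t}=1-\frac{t(1+\zeta)}{c+t}
\]
are positive and nondecreasing in $c$. Therefore $(c+t)^2K'(c)$ is
non-increasing. Let $p\ge0$ be its value at $c=1$, and let
$a^*=(1+\eta a^2)/(1+\eta)$. By hypothesis, $t\le a/\chi\le a^*<1$.
Integrating $K'$ on either side of $c=1$, we obtain
\begin{align*}
K(1)-K(a/\chi)&\ \ge\ \frac p{1+t}\cdot\frac{1-a^*}{a^*+t}\,,\\
\Sigma&\ \le\ \frac p{1+t}\int\frac{d\nu(c)}{c+t}
\ \le\ \frac p{1+t}\cdot\frac\eta{1+\eta t}\,.
\end{align*}
The last step is Jensen's inequality, since $1/(c+t)$ is a concave
function of $1/c$. It remains to check that
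\[
\frac{1-a^*}{a^*+t}\ \ge\ \frac{(1-a)\eta}{1+\eta t}\,.
\]
After clearing denominators, this becomes $(a-t)(1-\eta a)\ge0$, which
is true.

\smallskip
{\em The case $t\ge a$.} Here we use the maximum principle again, this
time in the variables $t$ and $\zeta$. Consider
\[
\Theta(t,\zeta)=t\,\bigl(K(1)-(1-a)\Sigma-K(a\chi)/\chi\bigr)
\]
on the half-strip $[a,\infty)\times[-1,1]$. For each $c$, the function
$tK(c)=c+t-s(c,t,\zeta)$ is annihilated by the elliptic operator
\[
\partial_t^2+t^{-2}(1-\zeta^2)\,\partial_\zeta^2\qquad(|\zeta|<1)\,.
\]
The difference quotients of $tK(c)$ in $c$ are bounded by $2$, and their
derivatives in $t$ and $\zeta$ are locally bounded for $|\zeta|<1$,
uniformly in $c$. So $\Theta$ is continuous on the half-strip, and it
solves the same equation in the interior.

We check the boundary values. At $t=a$, we have $\Theta\ge0$ by the
first case. At $\zeta=-1$, all terms vanish. At $\zeta=1$, we have
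$tK(c)=2\min(c,t)$; thus $K(a\chi)/\chi=K(a)$, and $\Theta\ge0$ by the
concavity of $K$. Finally, $tK(c)\to c(1+\zeta)$ as $t\to\infty$,
uniformly in $\zeta$. By dominated convergence,
\[
\Theta(t,\zeta)\ \to\ (1+\zeta)\bigl(1-(1-a)-a\bigr)=0
\]
uniformly in $\zeta$. The maximum principle gives $\Theta\ge0$
everywhere, which proves \eqref{eq:cap-claim}.
\end{proof}

\section{\bf Logarithmic convexity}\label{sec-log}

\subsection{The cost of smoothing}

We first isolate an inequality in one variable. Given $b>0$, set
\begin{equation}\label{eq:chi}
\eta=\frac b{b+2}\,,\qquad q(a)=a+\eta a(1-a^2)\,,\qquad
\chi(a)=\min\{1,q(a)\}
\end{equation}
for $0\le a\le1$. The function $\chi$ is concave and nondecreasing, with
$a\le\chi\le1$, $\chi'\le2$, and $a\chi'\le\chi$. It satisfies the
hypothesis of Proposition~\ref{prop-repulsion}, because
\[
\frac{(1+\eta)a}{1+\eta a^2}=a+\frac{\eta a(1-a^2)}{1+\eta a^2}
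=1-\frac{(1-a)(1-\eta a)}{1+\eta a^2}\,.
\]
For $l\ge1$, define
\begin{align*}
\KK_l&=\int_0^1e^{-ba}\Bigl(a+\eta a(1-a)-\chi^{2l}
-\frac l{l+1}\,a^2\chi^{2l-2}\chi'^2\Bigr)\,da\,,\\
\MM_l&=\frac b2\int_0^1e^{-ba}\,a\,(1-\chi^{2l})
\bigl(\tfrac45ba-1\bigr)\,da\,.
\end{align*}

\begin{lemma}\label{lem-cost}
For all $b>0$, $l\ge1$, and $0\le v\le\frac59$,
\[
\tfrac12l(l+1)\,\KK_l+v\,\MM_l>0\,.
\]
\end{lemma}

\begin{proof}
We begin with $l=1$. By linearity, it is enough to treat $v=0$ and
$v=\frac59$. If $q(a)>1$, then $b(a^2+a-1)>2$, and hence $ba>2$.
Replacing $\chi$ by $q$ can therefore only decrease $\KK_1$ and $\MM_1$,
and we make this replacement. Then
\[
(b+2)^2\KK_1=\int_0^1e^{-ba}p_0\,da\,,\qquad
(b+2)^2(1-q^2)=p_1\,,
\]
where
\begin{align*}
p_0&=(2b^2+6b+4)a-(7b^2+14b+6)a^2+10(b^2+b)a^4-\tfrac{11}2b^2a^6\,,\\
p_1&=(b+2)^2-4(b+1)^2a^2+4(b^2+b)a^4-b^2a^6\,.
\end{align*}
We expand in powers of $b$, using the identity
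\[
e^b\int_0^1a^me^{-ba}\,da=\sum_{j\ge0}\frac{m!\;b^j}{(m+j+1)!}\,.
\]

For $v=0$, this gives
$(b+2)^2e^b\,\KK_1=\sum_{j\ge1}\kappa_jb^j$, where $\kappa_1=\frac12$
and
\[
\kappa_j=\frac2{j!}-\frac8{(j+1)!}-\frac{24}{(j+2)!}+\frac{228}{(j+3)!}
+\frac{240}{(j+4)!}-\frac{3960}{(j+5)!}
\]
for $j\ge2$. We find $\kappa_2=\frac4{35}$, $\kappa_3=\frac{37}{560}$,
and $\kappa_4=\frac{17}{720}$. For $j\ge5$, the first three terms have a
positive sum, and the fourth exceeds the last in absolute value. Thus
$\KK_1>0$.

For $v=\frac59$, we have
\begin{align*}
18(b+2)^2e^b\bigl(\KK_1+\tfrac59\MM_1\bigr)
&=e^b\!\int_0^1e^{-ba}\bigl(18p_0+(4b^2a^2-5ba)p_1\bigr)\,da\\
&=4b-\tfrac{31}{21}b^2+\tfrac{11}{21}b^3+\sum_{j\ge4}\lambda_jb^j\,,
\end{align*}
where
\begin{align*}
\lambda_j={}&\frac3{(j-1)!}+\frac{48}{j!}-\frac{396}{(j+1)!}
-\frac{960}{(j+2)!}\\
&+\frac{12960}{(j+3)!}+\frac{13440}{(j+4)!}-\frac{207360}{(j+5)!}\,.
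\end{align*}
The cubic part is positive for $b>0$, since $31^2<4\cdot84\cdot11$.
Moreover $\lambda_4=\frac15$, $\lambda_5>0.08$, and $\lambda_6>0.02$.
For $j\ge7$, the first four terms have a positive sum, and the fifth
exceeds the last in absolute value. This settles the case $l=1$.

\smallskip
Now let $l\ge2$, and return to the function $\chi$. Since
$\chi^{2l}\le\chi^4$ and $\frac l{l+1}\chi^{2l-2}\le\chi^2$,
\[
\KK_l-\KK_1\ \ge\ \int_0^1e^{-ba}\Bigl(\chi^2(1-\chi^2)
-a^2\chi'^2\bigl(\chi^2-\tfrac12\bigr)_+\Bigr)\,da\,.
\]
Using $1\ge\chi'/2$ in the first term and $a^2\chi'\le\chi^2$ in the
second, we bound this below by
\[
\int_0^1e^{-ba}\,\gamma(\chi)\,\chi'\,da\,,\qquad
\gamma(u)=\tfrac12u^2(1-u^2)-u^2\bigl(u^2-\tfrac12\bigr)_+\,.
\]
The function $\gamma$ changes sign once, from positive to negative, and
$\int_0^1\gamma\,du=(2-\sqrt2)/60>0$. As $e^{-ba}$ is decreasing, it
follows that $\KK_l\ge\KK_1$.

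Next, $1-\chi^{2l}$ is the product of $1-\chi^2$ and the nondecreasing
function $1+\chi^2+\dots+\chi^{2l-2}$. Let $m\in[1,l]$ be the value of
the latter at $a=\min\{1,5/(4b)\}$. The factor $\frac45ba-1$ is negative
to the left of this point and positive to its right, so
$\MM_l\ge m\MM_1$. Altogether,
\[
\tfrac12l(l+1)\,\KK_l+v\,\MM_l\ \ge\ m\,(\KK_1+v\MM_1)\ >\ 0\,.
\qedhere
\]
\end{proof}

\subsection{The decay rate}

We can now compare the ground state with trial functions that have a
constant decay rate.

\begin{prop}\label{prop-local}
Let $Z\ge2$, and let $r$ be a radius at which \eqref{eq:second} holds.
If $\frac9{14}Z\le\beta(r)\le Z$, then $\beta'(r)<0$.
\end{prop}

\begin{proof}
Set $f=f(r)$ and
\[
k=\beta(r)\,,\qquad b=2kr\,,\qquad v=\frac{Z-k}k\in\bigl[0,\tfrac59\bigr]\,,
\qquad A=h-E-\tfrac12k^2\,.
\]
For a function $g$ on $\SS^2\times\RR^3$ and $a>0$, define
\begin{align*}
\Phi_a[g]&=r^2a\,\Bigl\langle g,\Bigl(B(ra)+\frac k{ra}-\frac{k^2}2\Bigr)g\Bigr\rangle\\
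&=\frac{\langle g,L^2g\rangle}{2a}+ar^2\langle g,Ag\rangle
-\frac{bv}2\|g\|^2+r^2a\,\langle g,U_{ra}g\rangle\,.
\end{align*}
By the choice of $k$ we have $\langle f,f'\rangle=-kn$, and therefore
$\|f'\|^2\ge k^2n$. Equation~\eqref{eq:second} yields
\[
-\tfrac12n\beta'=\tfrac14n''-k^2n\ \ge\ r^{-2}\,\Phi_1[f]\,.
\]
It suffices to show that $\Phi_1[f]>0$. Suppose instead that
$\Phi_1[f]\le0$.

We apply \eqref{eq:Dirichlet} to functions $G$ whose slice at radius
$ra$ is $e^{-kr(a-1)}g(a)$, where $g(1)=f$. Expand the radial kinetic
energy, and integrate the cross term by parts. The resulting boundary
term is $\mp\frac12kr^2n$, which is exactly the right hand side of
\eqref{eq:Dirichlet}. What remains is
\begin{equation}\label{eq:trial}
\int_J ae^{-ba}\Bigl(\frac a2\,\|\partial_ag\|^2+\Phi_a[g(a)]\Bigr)\,da\ \ge\ 0\,,
\end{equation}
separately for $J=(0,1)$ and for $J=(1,\infty)$.

\smallskip
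Outside the sphere we take $g(a)=f$. Let $\nu$ be the probability
measure on $(1,\infty)$ with density proportional to $c(c-1)e^{-bc}$. A
direct integration gives $\int c^{-1}d\nu=b/(b+2)$, in agreement with
the value of $\eta$ in \eqref{eq:chi}. Since $\Phi_1[f]\le0$,
equation~\eqref{eq:trial} implies that
\[
\int\frac{\Phi_c[f]-\Phi_1[f]}{c-1}\,d\nu(c)\ \ge\ 0\,.
\]
In terms of $\ell=\frac12\langle f,L^2f\rangle$ and the quantity $S$
from Proposition~\ref{prop-repulsion}, this reads
\begin{equation}\label{eq:outside}
r^2\langle f,Af\rangle+rS\ \ge\ \eta\,\ell\,.
\end{equation}

\smallskip
Inside the sphere we take $g(a)=T_{\chi(a)}f$, with $\chi$ as in
\eqref{eq:chi}. This gives an admissible function $G$, since
$f\in H^1(\SS^2\times\RR^3)$. For $l\ge1$, equations \eqref{eq:gap} and
\eqref{eq:I} show that
\[
\langle f_l,Af_l\rangle\ \ge\ k^2\bigl(0.585\,(1+v)^2-\tfrac12\bigr)\|f_l\|^2
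\ \ge\ \tfrac85k^2v\,\|f_l\|^2\,.
\]
The last step holds because $0.585v^2-0.43v+0.085$ has no real zeros.
Consequently,
\[
ar^2\langle f_l,Af_l\rangle-\frac{bv}2\|f_l\|^2\ \ge\
\frac{bv}2\bigl(\tfrac45ba-1\bigr)\|f_l\|^2\,.
\]
The operators $L^2$ and $A$ do not mix different values of $l$, and
$T_\chi$ leaves $f_0$ unchanged. We bound the repulsion by
Proposition~\ref{prop-repulsion}, and obtain
\begin{align*}
\frac a2\|\partial_ag\|^2+\Phi_a[g]\ \le\ &
\sum_{l\ge1}\Bigl(\frac a2\,l^2\chi^{2l-2}\chi'^2
+\frac{l(l+1)}{2a}\,\chi^{2l}\Bigr)\|f_l\|^2\\
&-\frac{bv}2\bigl(\tfrac45ba-1\bigr)\sum_{l\ge1}(1-\chi^{2l})\|f_l\|^2\\
&+\Phi_1[f]-\ell-(1-a)\bigl(r^2\langle f,Af\rangle+rS\bigr)\,.
\end{align*}
By \eqref{eq:outside}, the last line is at most
$-\ell\,(1+\eta(1-a))$. Recall that
$\ell=\sum\frac12l(l+1)\|f_l\|^2$. Multiplying by $ae^{-ba}$ and
integrating, we deduce from \eqref{eq:trial} that
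\[
\sum_{l\ge1}\Bigl(\tfrac12l(l+1)\,\KK_l+v\,\MM_l\Bigr)\|f_l\|^2\ \le\ 0\,.
\]
By Lemma~\ref{lem-cost}, this forces $f_l=0$ for all $l\ge1$. But then
$f$ does not depend on $\xi$, contradicting
Proposition~\ref{prop-angle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-log}]
The function $\beta$ is of class $C^1$ by Theorem~\ref{thm-known}, and
$\beta\le Z$ by Theorem~\ref{thm-cusp}. Consider the open set
\[
O=\bigl\{r>0:\ \beta(r)>\tfrac9{14}Z\bigr\}\,.
\]
By Proposition~\ref{prop-local}, $\beta'<0$ almost everywhere on $O$, so
$\beta$ is strictly decreasing on each component. No component can have
a positive left endpoint, since $\beta$ would equal $\frac9{14}Z$ there.

On the other hand, $\sqrt{2I}\ge\sqrt{0.42}\,Z>\frac9{14}Z$ by
\eqref{eq:I}. The asymptotics in Theorem~\ref{thm-known} then show that
$O$ is unbounded. Hence $O=(0,\infty)$, and $\beta$ is strictly
decreasing everywhere. Its limits at the two ends are given by
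Theorem~\ref{thm-known}.
\end{proof}

\noindent{\bf Remark.}\
The hypothesis $Z\ge2$ enters only through the bound $I\ge0.21Z^2$. For
the negative hydrogen ion the ionization energy is much smaller, and
the parameter $v$ leaves the range of Lemma~\ref{lem-cost}. Its density
is strictly convex by Theorem~\ref{thm-convex}. Whether it is log-convex
remains open.

\end{document}
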